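\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\operatorname{tp}}

\title{Is there a Steinitz theorem in dimension four?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $d\geq 4$, the simplicial $(d-1)$-spheres that
bound convex polytopes cannot be characterized by finitely many axioms in
monadic second-order logic. The axioms may quantify over arbitrary sets of
faces, and may count modulo fixed integers. In dimension three, Steinitz's
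theorem provides such a characterization. It follows from our proof that
simplicial $4$-polytopes cannot be recognized from their subcomplexes of any
bounded size.
\end{abstract}

\maketitle

\section{Introduction}

Which partially ordered sets are the face posets of convex polytopes?
In dimension three the answer has been known for a century.
Steinitz \cite{Ste22} proved that the graphs of $3$-polytopes are exactly the
$3$-connected planar graphs. In particular, every triangulation of the
$2$-sphere is polytopal. (A simplicial complex is \emph{polytopal} if it is
isomorphic to the boundary complex of a simplicial polytope.)
The search for a corresponding theorem in higher dimensions is known as the
\emph{Steinitz problem}. There are non-polytopal $3$-spheres with only eight
vertices \cite{GS67}, so in dimension four some further axiom is needed, even
for simplicial polytopes. We show that no axiom of the kind used by Steinitz
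will do.

To turn this into a mathematical statement, we must say what that kind is.
Connectivity and planarity can be expressed by quantifying over sets of
vertices and edges. The same is true of colourability, of Hamiltonicity, and of
the absence of a fixed minor or subcomplex. The natural language for such
conditions is \emph{counting monadic second-order logic} (CMSO), which we
define in Section~\ref{logic}. In CMSO we can quantify over faces and over sets
of faces, test whether one face is contained in another, and find the size of a
set modulo any fixed integer. Our main result is as follows.

\begin{theorem}
\label{main}
Let $d\geq 4$ be an integer. There is no finite set of sentences in CMSO such
that a simplicial $(d-1)$-sphere is polytopal if and only if it satisfies every
sentence in the set.
\end{theorem}

Note that the axioms are not asked to recognize spheres. They fail even when
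they are promised a sphere. Any axiomatization of all $d$-polytopes would apply
in particular to simplicial spheres, and reversing the order on faces exchanges
simplicial and simple polytopes. Thus we have the next result.

\begin{corollary}
\label{general}
Let $d\geq 4$ be an integer. None of the following classes can be finitely
axiomatized in CMSO: the face posets of $d$-polytopes, of simplicial
$d$-polytopes, and of simple $d$-polytopes.
\end{corollary}

The proof also rules out any local characterization.

\begin{corollary}
\label{local}
Let $d\geq 4$ and $k$ be positive integers. There are two simplicial
$(d-1)$-spheres, one polytopal and the other not, that have the same induced
subcomplexes on at most $k$ vertices, up to isomorphism.
\end{corollary}

The reader may feel that the Steinitz problem has already been shown to be
hopeless, so we explain what was known. Sturmfels \cite{Stu87} proved that
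there is no local criterion for polytopality; see also Kalai \cite{Kal88} for
simplicial spheres of higher dimension. Mn\"ev \cite{Mne88} showed that deciding
polytopality is as hard as the existential theory of the reals, and Adiprasito
and Padrol \cite{AP17} proved a universality theorem for neighborly simplicial
polytopes. In the last two results the dimension is unbounded. The strongest
results in dimension four are due to Richter-Gebert \cite{Ric96} (see also
\cite{RZ95}). He proved that recognizing $4$-polytopes is complete for the
existential theory of the reals, and that they cannot be characterized by
finitely many forbidden minors.

These results do not give Theorem~\ref{main}, for two reasons. First, a
sentence in CMSO can express global conditions, so it need not amount to a
finite list of obstructions. Hardness excludes such a sentence only under an
unproved assumption about complexity classes. Second, Richter-Gebert's
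polytopes are far from simplicial. They store information in the shapes of
polygonal faces, and a simplex has no projective shape. For simplicial
polytopes of fixed dimension, the complexity of recognition is listed as an
open problem in \cite{SCM24}. So far as we know, Theorem~\ref{main} is new for
every $d$, and Corollary~\ref{local} is new for $d=4$.

The closest result in the literature concerns matroids. Mayhew, Newman, and
Whittle \cite{MNW18} proved that representability cannot be expressed in their
monadic second-order language. We use the same logical strategy, which is a
version of the Myhill--Nerode argument (see also \cite{Cou90}). A sentence can
pass only a bounded amount of information across a small separation, so it is
enough to find infinitely many pieces that behave differently when glued along
one fixed boundary.

Our work lies in finding those pieces. In Section~\ref{faces} we show that the
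faces of a simplicial $4$-polytope can force a set of points in the plane to
satisfy certain inequalities. In effect, two vertex links are drawn on the same
set of points, a device familiar from simultaneous embeddings of planar graphs
\cite{CK15}. In Section~\ref{stairs} we use these inequalities to build two
staircases, which are versions of the standard sequences of measurement theory
\cite{KLST71}. The steps of the first are forced to be short, and those of the
second are forced to be long. Six further points force the first staircase to
cover more ground than the second. Hence the first must have more steps. But
the staircases are separated by only fourteen vertices, so a sentence cannot
compare their numbers of steps.

\section{A language for complexes}
\label{logic}

In this section we define CMSO, and prove the one fact about it that we need.

\subsection{Monadic second-order logic}

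Our structures are finite posets. We represent a polytope by the poset of its
non-empty proper faces, and we identify a finite simplicial complex with the
poset of its non-empty faces.

The variables $X_{1},X_{2},\ldots$ stand for subsets of the poset. There are
three kinds of \emph{atomic formula}:
\begin{enumerate}[label=(\arabic*)]
\item $X_{i}\subseteq X_{j}$, with its usual meaning,
\item $X_{i}\preceq X_{j}$, meaning that some member of $X_{i}$ is less than or
equal to some member of $X_{j}$,
\item $|X_{i}|\equiv a\pmod b$, where $0\leq a<b$ are integers.
\end{enumerate}
\emph{Formulas} are built from these using $\neg$, $\land$, $\lor$, $\exists$,
and $\forall$. A \emph{sentence} is a formula with no free variables. A formula
has \emph{rank at most $q$} if its quantifiers are nested to depth at most $q$,
and every modulus $b$ that appears in it is at most $q$.

Singleton sets can be defined using $\subseteq$, and on singletons $\preceq$ is
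the order relation. So we can also quantify over individual faces, and in
particular over vertices, which are the minimal faces. For example, if $H$ is a
fixed complex, then there is a sentence that holds in a complex exactly when it
has an induced subcomplex isomorphic to $H$.

\subsection{Types}

Fix a positive integer $q$ and a complex $B$. Let $L$ be a complex that
contains $B$ as a subcomplex, and let $\mathbf{X}=(X_{1},\ldots,X_{r})$ be a
tuple of subsets of $L$. We let $\tp_{0}(L,\mathbf{X})$ record the sets
$X_{i}\cap B$, along with the atomic formulas of rank at most $q$ that
$\mathbf{X}$ satisfies. Recursively, we define
\[
\tp_{k+1}(L,\mathbf{X})=\{\tp_{k}(L,\mathbf{X},Y)\mid Y\subseteq L\}.
\]
Note that $\tp_{k}(L,\mathbf{X})$ determines $\tp_{0}(L,\mathbf{X})$. The
\emph{$q$-type of $L$ over $B$} is $\tp_{q}(L)$, where the tuple is empty. An
easy induction shows that there are only finitely many $q$-types over $B$.

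The next lemma is standard, but we include the short proof.

\begin{lemma}
\label{types}
Let $L$, $L'$, and $R$ be complexes such that $L\cap R=L'\cap R=B$. If $L$ and
$L'$ have the same $q$-type over $B$, then $L\cup R$ and $L'\cup R$ satisfy the
same sentences of rank at most $q$.
\end{lemma}

\begin{proof}
Let $\mathbf{X}$ and $\mathbf{X}'$ be tuples of subsets of $L\cup R$ and
$L'\cup R$ respectively. Say that they \emph{$k$-match} if
$\mathbf{X}\cap R=\mathbf{X}'\cap R$ and
$\tp_{k}(L,\mathbf{X}\cap L)=\tp_{k}(L',\mathbf{X}'\cap L')$, where
intersections are taken term by term. We show that $k$-matching tuples satisfy
the same formulas of quantifier depth at most $k$ with moduli at most $q$.

The formula $X_{i}\subseteq X_{j}$ holds in $L\cup R$ if and only if it holds
in both $L$ and $R$. As $L$ and $R$ are closed under taking faces,
$X_{i}\preceq X_{j}$ holds if and only if it holds in at least one of them.
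Moreover, $|X_{i}|=|X_{i}\cap L|+|X_{i}\cap R|-|X_{i}\cap B|$. So matching
tuples agree on atomic formulas.

Now assume that $\mathbf{X}$ and $\mathbf{X}'$ are $(k+1)$-matching, and let
$Y\subseteq L\cup R$. There is a set $Z\subseteq L'$ such that
\[
\tp_{k}(L',\mathbf{X}'\cap L',Z)=\tp_{k}(L,\mathbf{X}\cap L,Y\cap L).
\]
Then $Z\cap B=Y\cap B$, so the tuples $(\mathbf{X},Y)$ and
$(\mathbf{X}',Z\cup(Y\cap R))$ are $k$-matching. The same argument applies with
$L$ and $L'$ exchanged, and the result follows by induction.
\end{proof}

\section{Faces and inequalities}
\label{faces}

In this section we translate between faces of a $4$-polytope and inequalities
in the plane.

\subsection{Coordinates}

A complex is \emph{marked} if it has a distinguished face with four vertices,
named $e_{x}$, $e_{y}$, $e_{s}$, and $e_{t}$. We refer to its other vertices as
\emph{points}.

Let $P$ be a simplicial $4$-polytope whose boundary complex is marked. Place
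$P$ in an affine hyperplane of $\R^{5}$ that misses the origin. After a linear
transformation, and after rescaling vertices by positive numbers, we can assume
that $e_{x},e_{y},e_{s},e_{t}$ are the last four standard basis vectors, and
that each point $p$ has the form
\[
(1,x(p),y(p),s(p),t(p)).
\]
We write linear functionals on $\R^{5}$ in the form
\[
\ell=c+a_{x}x+a_{y}y+a_{s}s+a_{t}t,
\]
so that $\ell(e_{x})=a_{x}$, and so on. A functional \emph{supports} a set of
vertices if it is zero on that set and positive on every other vertex. The
faces are exactly the sets that can be supported. Unless we say otherwise, the
words `above', `left', `right', and `slope' refer to the projection onto the
$(x,y)$-plane, and the first three are meant strictly.

An \emph{$x$-chain} in a marked complex is a sequence $p_{0},\ldots,p_{N}$ of
distinct points such that
\[
\{e_{y},e_{t},e_{s},p_{0}\}
\quad\text{and}\quad
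\{e_{y},e_{t},p_{i-1},p_{i}\}\quad(1\leq i\leq N)
\]
are faces. An \emph{$x$-chord} is a pair of points, $pq$, such that
$\{e_{t},p,q\}$ is a face. We define \emph{$y$-chains} and \emph{$y$-chords} by
exchanging $x$ with $y$ and $s$ with $t$.

\subsection{From faces to inequalities}

\begin{lemma}
\label{force}
Let $p_{0},\ldots,p_{N}$ be an $x$-chain in the boundary of $P$. Then
$x(p_{0})<\cdots<x(p_{N})$. If $i<j<k$ and $p_{i}p_{k}$ is an $x$-chord, then
$p_{j}$ is above the line through $p_{i}$ and $p_{k}$. The same statements hold
for $y$-chains and $y$-chords, with $y$ in place of $x$ and `to the right of'
in place of `above'.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $x$-chains. The face
$\{e_{y},e_{t},e_{s},p_{0}\}$ is supported by a positive multiple of
$x-x(p_{0})$, so $x(p_{0})<x(p_{1})$. The face $\{e_{y},e_{t},p_{i-1},p_{i}\}$
is supported by some $c+a_{x}x+a_{s}s$ with $a_{s}>0$. Thus, in the
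$(x,s)$-plane, there is a non-vertical line, $l_{i}$, that contains $p_{i-1}$
and $p_{i}$, and has every other point above it. The four vertices of this face
are linearly independent, so $x(p_{i-1})\ne x(p_{i})$.

Assume that $x(p_{i-1})<x(p_{i})$, and also $x(p_{i+1})<x(p_{i})$. The lines
$l_{i}$ and $l_{i+1}$ meet at $p_{i}$. Since $p_{i+1}$ is above $l_{i}$, and
$p_{i-1}$ is above $l_{i+1}$, each line is above the other to the left of
$p_{i}$. This is impossible, so $x$ increases along the chain.

Now let $p_{i}p_{k}$ be an $x$-chord, with $i<j<k$. Let $z$ be the convex
combination of $p_{i}$ and $p_{k}$ with $x(z)=x(p_{j})$. In the $(x,s)$-plane,
$p_{i}$ is on or above $l_{j}$, and $p_{k}$ is above it. Hence
$s(z)>s(p_{j})$. Let $\ell$ support $\{e_{t},p_{i},p_{k}\}$. Then $a_{t}=0$,
while $a_{y}$ and $a_{s}$ are positive, and
\[
0<\ell(p_{j})-\ell(z)=a_{y}(y(p_{j})-y(z))+a_{s}(s(p_{j})-s(z)).
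\]
It follows that $y(p_{j})>y(z)$.
\end{proof}

\begin{lemma}
\label{sliver}
Let $p$, $q$, and $r$ be distinct points such that $\{e_{x},e_{s},p,q\}$ and
$\{e_{s},p,q,r\}$ are facets of $P$, and $y(p)\ne y(q)$. Then $r$ is to the
left of the line through $p$ and $q$.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ support the two facets, in the order given. Both have
$a_{s}=0$, and we can scale them so that both have $a_{t}=1$. Then $\ell'-\ell$
is an affine function of $x$ and $y$, and its coefficient of $x$ is positive.
It vanishes at $p$ and $q$, and is negative at $r$.
\end{proof}

\subsection{From inequalities to faces}

Let $W$ be a finite set of points in the $(x,y)$-plane, with distinct
$x$-coordinates. A pair $pq$ \emph{straddles} $w\in W$ if $x(w)$ is strictly
between $x(p)$ and $x(q)$. A set of pairs from $W$ is \emph{$x$-admissible} if
\begin{enumerate}[label=(\arabic*)]
\item the intervals that the pairs span on the $x$-axis are pairwise nested or
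have disjoint interiors, and
\item whenever a pair in the set straddles $w\in W$, the point $w$ is above the
line through that pair.
\end{enumerate}
We define \emph{$y$-admissible} sets symmetrically. The next lemma uses heights
of very different magnitudes, as is usual when refining regular subdivisions
(see \cite{DRS10}).

\begin{lemma}
\label{heights}
Let $\mathcal{C}$ be an $x$-admissible set of pairs from $W$. There is a
decreasing convex function $\varphi\colon\R\to\R$, with a corner at $x(w)$ for
every $w\in W$, that has the following property. If we set
$s(w)=\varphi(x(w))$, then for each $pq\in\mathcal{C}$ there is a function
$c+a_{x}x+a_{y}y+s$, with $a_{x},a_{y}>0$, that vanishes at $p$ and $q$ and is
positive on the rest of $W$.
\end{lemma}

\begin{proof}
Let $d(w)$ be the number of pairs in $\mathcal{C}$ that straddle $w$. For
$0<\eta<1$, define
\[
\varphi_{0}(x)=\sum_{w\in W}\eta^{2d(w)}|x-x(w)|.
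\]
Consider $pq\in\mathcal{C}$, and let $k=\max\{d(p),d(q)\}$. By condition (1),
a pair in $\mathcal{C}$ that straddles $p$ or $q$ also straddles every point
straddled by $pq$. Hence all such points $w$ satisfy $d(w)\geq k+1$.

Let $A(x)$ be the affine function that agrees with $\varphi_{0}$ at $x(p)$ and
$x(q)$. There are positive constants $c_{1}$ and $c_{2}$, depending only on
$W$, such that $\varphi_{0}-A\geq -c_{1}\eta^{2k+2}$ at the points straddled by
$pq$, and $\varphi_{0}-A\geq c_{2}\eta^{2k}$ at the other points of
$W-\{p,q\}$. The first bound holds because only the corners between $p$ and $q$
contribute to it, and the second because of the corners at $p$ and $q$. Let
$y=E(x)$ be the equation of the line through $p$ and $q$. By condition (2), if
$\eta$ is small enough, then
\[
\varphi_{0}(x)-A(x)+\eta^{2k+1}(y-E(x))
\]
is positive on $W-\{p,q\}$, and it vanishes at $p$ and $q$. Fix $\eta$ so that
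this holds for every pair in $\mathcal{C}$, and let
$\varphi(x)=\varphi_{0}(x)-Mx$. On $W$ we can replace $\varphi_{0}(x)$ in the
displayed expression by $s+Mx$. If $M$ is large enough, then $\varphi$ is
decreasing, and all the resulting coefficients of $x$ are positive.
\end{proof}

\section{Staircase polytopes}
\label{stairs}

In this section we construct a simplicial $4$-polytope for each integer
$n\geq 2$, and study what happens when we splice two of them together.

\subsection{The construction}

We start with a set of points in the $(x,y)$-plane. Choose a transcendental
number $\rho>1$ such that $20\rho^{10n}<21$, and then an integer $m=m(n)$ such
that $20\rho^{-4m}<1$. Let $[a,b]$ stand for the point
$(20\rho^{a},20\rho^{b})$, and let $\varepsilon>0$ be small. The two staircases
consist of the points
\begin{align*}
v_{k}&=[4k,\,4k+1]&&(-m\leq k<0),\\
u_{k}&=[4k-1,\,4k+6]&&(-m\leq k<0),\\[3pt]
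v_{k}&=[10k,\,10k-k\varepsilon]&&(0\leq k\leq n),\\
u_{k}&=[10k+1,\,10k+9+k\varepsilon]&&(0\leq k<n).
\end{align*}
All their coordinates lie between $0$ and $21$. We obtain the set $W_{n}$ by
adding the origin, $o$, and the six points
\begin{gather*}
g_{1}=(1,30),\qquad g_{2}=(18,31),\qquad g_{3}=(22,42),\\
g_{4}=(24,46),\qquad g_{5}=(19,47),\qquad g_{6}=(61,90).
\end{gather*}
When $\varepsilon$ is small, the points of $W_{n}$ have distinct
$x$-coordinates and distinct $y$-coordinates, and the following inequalities
hold.
\begin{enumerate}[label={\bf O\arabic*}]
\item If $k<0$, then $x(u_{k})<x(v_{k})$ and $y(v_{k+1})<y(u_{k})$.
\item If $k\geq 0$, then $x(u_{k})>x(v_{k})$ and $y(v_{k+1})>y(u_{k})$.
\item $x(v_{-m})<x(g_{1})<x(g_{2})<x(g_{5})<x(v_{0})$, and
$x(v_{n})<x(g_{3})<x(g_{4})<x(g_{6})$.
\item $y(g_{1})<y(g_{2})<y(g_{4})<y(g_{5})<y(g_{6})$.
\end{enumerate}

Our polytope will have $W_{n}\cup\{e_{x},e_{y},e_{s},e_{t}\}$ as its vertex
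set. We partition this set into
\begin{align*}
F&=\{e_{x},e_{y},e_{s},e_{t},o,v_{0},u_{0},u_{-1},g_{1},\ldots,g_{6}\},\\
I_{n}&=\{v_{k}\mid k\leq -1\}\cup\{u_{k}\mid k\leq -2\},\\
J_{n}&=\{v_{k}\mid k\geq 1\}\cup\{u_{k}\mid k\geq 1\}.
\end{align*}
We identify vertices by their names, so the fourteen-element set $F$ does not
depend on $n$, and $I_{n}$ is disjoint from $J_{n'}$ for all $n$ and $n'$. If
$p\in I_{n}$ and $q\in J_{n}$, then
\begin{equation}
\label{between}
\begin{split}
x(p)<x(v_{0})<x(u_{0})<x(q),\\
y(p)<y(v_{0})<y(u_{0})<y(q).
\end{split}
\end{equation}
Define
\begin{align*}
\mathcal{C}_{x}&=\{ov_{k}\mid 0\leq k\leq n\}\cup\{g_{3}g_{6}\},\\
\mathcal{C}_{y}&=\{ou_{k}\mid 0\leq k<n\}\cup\{g_{1}g_{6}\}.
\end{align*}

\begin{proposition}
\label{plane}
If $\varepsilon>0$ is small enough, then $\mathcal{C}_{x}$ is $x$-admissible
and $\mathcal{C}_{y}$ is $y$-admissible. Moreover, if $p\in I_{n}$ and
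$q\in J_{n}$, then the open segments $pq$ and $v_{0}u_{0}$ cross.
\end{proposition}

\begin{proof}
Condition (1) of admissibility is clear. The ratio $y/x$ is
$\rho^{-k\varepsilon}$ at $v_{k}$ and $\rho^{8+k\varepsilon}$ at $u_{k}$, when
$k\geq 0$. It is $\rho$ or $\rho^{7}$ at the points with negative indices, and
is greater than $1$ at $g_{1}$, $g_{2}$, and $g_{5}$. This proves condition (2)
for the pairs that contain $o$. The pair $g_{3}g_{6}$ straddles only $g_{4}$,
which is above the line through that pair. The line through $g_{1}$ and $g_{6}$
is $x=y-29$. The points whose $y$-coordinates are between theirs are
$g_{2},\ldots,g_{5}$, and all four are to the right of it.

For the last statement we can assume that $\varepsilon=0$, as crossing is an
open condition. Consider the wedge between the rays from $o$ through $v_{0}$
and $u_{0}$. The point $p$ is in its interior, and $q$ is on its boundary. The
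segment $v_{0}u_{0}$ cuts the wedge in two, and \eqref{between} shows that $p$
and $q$ are strictly on opposite sides. The result follows.
\end{proof}

\begin{proposition}
\label{polytope}
There is a simplicial $4$-polytope, $P_{n}$, with vertex set
$F\cup I_{n}\cup J_{n}$, whose vertices are in general position, and whose
boundary complex, $S_{n}$, has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\{e_{x},e_{y},e_{s},e_{t}\}$ and $\{e_{s},g_{2},g_{3},g_{4}\}$ are
facets.
\item Listing $W_{n}$ in order of increasing $x$ gives an $x$-chain, and
listing $W_{n}-\{g_{3}\}$ in order of increasing $y$ gives a $y$-chain.
\item The pairs in $\mathcal{C}_{x}$ are $x$-chords, and the pairs in
$\mathcal{C}_{y}$ are $y$-chords.
\item No edge joins a vertex in $I_{n}$ to a vertex in $J_{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{heights} to $\mathcal{C}_{x}$, to obtain heights
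$s=\varphi(x)$ on $W_{n}$. Apply it to $\mathcal{C}_{y}$, with the axes
exchanged, to obtain heights $t=\psi(y)$. Consider the vectors
$(1,x(w),y(w),s(w),t(w))$ for $w\in W_{n}$, along with the four basis vectors
$e_{x},e_{y},e_{s},e_{t}$. They generate a pointed cone in $\R^{5}$.

The functionals $1$, $x$, and $y$ support $\{e_{x},e_{y},e_{s},e_{t}\}$,
$\{e_{y},e_{t},e_{s},o\}$, and $\{e_{x},e_{s},e_{t},o\}$ respectively. Let $p$
and $q$ be consecutive in the $x$-order, and let $A(x)$ be the affine function
that agrees with $\varphi$ at $x(p)$ and $x(q)$. Because $\varphi$ is convex
and decreasing, with a corner at every point, $s-A(x)$ supports
$\{e_{y},e_{t},p,q\}$. The same argument applies to points that are consecutive
in the $y$-order. The functionals required by (iii) are provided by
Lemma~\ref{heights}.

Next we alter $t(g_{3})$. The points $g_{2},g_{3},g_{4}$ are consecutive in the
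$y$-order. Let $A(y)$ be the affine function that agrees with $\psi$ at
$y(g_{2})$ and $y(g_{4})$, and let $x=E(y)$ be the line through $g_{2}$ and
$g_{4}$. For small $\theta>0$, the functional
\[
\ell=t-A(y)+\theta(x-E(y))
\]
is positive at $e_{x}$, $e_{y}$, and $e_{t}$, and at every point other than
$g_{2},g_{3},g_{4}$. It vanishes at $e_{s}$, $g_{2}$, and $g_{4}$. We have
$E(42)=22.4$, so $x-E(y)$ is negative at $g_{3}$. Increase $t(g_{3})$ until
$\ell(g_{3})=0$. Then $t(g_{3})>A(y(g_{3}))$. Now $\ell$ supports
$\{e_{s},g_{2},g_{3},g_{4}\}$, and $t-A(y)$ supports
$\{e_{x},e_{s},g_{2},g_{4}\}$. Of the sets supported in the previous paragraph,
we lose only the two that join $g_{3}$ to its neighbours in the $y$-order. So
all the sets in (i), (ii), and (iii) are supported.

Let $p\in I_{n}$ and $q\in J_{n}$. By Proposition~\ref{plane}, there are
$\mu,\nu\in(0,1)$ such that $(1-\mu)p+\mu q$ and $(1-\nu)v_{0}+\nu u_{0}$ have
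the same $x$- and $y$-coordinates. It follows from \eqref{between}, and the
convexity and corners of $\varphi$ and $\psi$, that the first combination has
strictly greater $s$- and $t$-coordinates. Thus
\begin{equation}
\label{radon}
(1-\mu)p+\mu q=(1-\nu)v_{0}+\nu u_{0}+ae_{s}+be_{t}
\end{equation}
for some $a,b>0$. These six vectors span $\R^{5}$, so this is their only linear
dependency, up to scaling.

Finally, perturb the points slightly, so that any five of our vectors are
linearly independent. Each set that we have supported is linearly independent,
so it can still be supported. The dependencies \eqref{radon} persist with the
same signs, so no functional supports $\{p,q\}$. Every vector lies in a
supported set, and is therefore extreme. A cross-section of the cone is the
desired polytope.
\end{proof}

\subsection{Splicing}

Let $L_{n}$, $R_{n}$, and $B_{n}$ be the subcomplexes of $S_{n}$ induced by
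$F\cup I_{n}$, by $F\cup J_{n}$, and by $F$ respectively.
Proposition~\ref{polytope}(iv) tells us that
\[
S_{n}=L_{n}\cup R_{n}\quad\text{and}\quad L_{n}\cap R_{n}=B_{n}.
\]
We are going to consider the complexes $L_{n}\cup R_{n'}$. First we show that
they are spheres, as long as they fit together along $F$.

Let $C_{n}$ be the subcomplex of $S_{n}$ generated by the faces that meet
$J_{n}$, and let $A_{n}$ consist of the faces of $C_{n}$ that are contained in
$F$. Let $Q_{n}$ be the convex hull of the vertices of $P_{n}$ in
$F\cup J_{n}$. This is also a simplicial $4$-polytope. Let $D_{n}$ be the
subcomplex of $\partial Q_{n}$ induced by $F$. We call $(A_{n},B_{n},D_{n})$
the \emph{interface} of $n$. It is a triple of complexes on $F$, so there are
only finitely many interfaces.

\begin{proposition}
\label{sphere}
If $n$ and $n'$ have the same interface, then $L_{n}\cup R_{n'}$ is a
simplicial $3$-sphere.
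\end{proposition}

\begin{proof}
Let $q\in J_{n}$. The tangent cone of $P_{n}$ at $q$ is generated by the edges
at $q$, and none of these meets $I_{n}$. So $P_{n}$ and $Q_{n}$ have the same
tangent cone at $q$. As the vertices are in general position, they have the
same faces containing $q$. Therefore
\[
S_{n}=L_{n}\cup C_{n},\qquad \partial Q_{n}=D_{n}\cup C_{n},\qquad
L_{n}\cap C_{n}=D_{n}\cap C_{n}=A_{n}.
\]
Radial projection from an interior point of $Q_{n}$ is a homeomorphism from
$\partial P_{n}$ to $\partial Q_{n}$ that fixes $|C_{n}|$ pointwise. If we
remove the relative interiors of the faces that meet $J_{n}$, then what remains
of these two spheres is $|L_{n}|$ and $|D_{n}|$ respectively. Hence there is a
homeomorphism from $|L_{n}|$ to $|D_{n}|$ that is the identity on $|A_{n}|$.

Since $B_{n'}=B_{n}\subseteq L_{n}$, we have
$L_{n}\cup R_{n'}=L_{n}\cup C_{n'}$, and
$L_{n}\cap C_{n'}=A_{n'}=A_{n}$. Extending the homeomorphism by the identity on
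$|C_{n'}|$, we see that this complex is homeomorphic to
$D_{n}\cup C_{n'}=D_{n'}\cup C_{n'}=\partial Q_{n'}$.
\end{proof}

\begin{proposition}
\label{nonpolytopal}
If $n'\geq m(n)$, then $L_{n}\cup R_{n'}$ is not the boundary complex of a
simplicial $4$-polytope.
\end{proposition}

\begin{proof}
Write $m$ for $m(n)$. Follow the $x$-chain of $S_{n}$ from $o$ to $v_{0}$, and
then follow the $x$-chain of $S_{n'}$ from $v_{0}$ to its end. By
\eqref{between}, the first part avoids $J_{n}$, and the second avoids $I_{n'}$.
The set of points of $F$ that precede $v_{0}$ does not depend on $n$. So we
obtain an $x$-chain in $L_{n}\cup R_{n'}$. We obtain a $y$-chain in the same
way. The facets in Proposition~\ref{polytope}(i), and the faces that define the
chords of $S_{n'}$ listed in Proposition~\ref{polytope}(iii), all lie in
$R_{n'}$.

Assume that $L_{n}\cup R_{n'}$ is the boundary complex of a polytope. From now
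on, $x$ and $y$ refer to coordinates for this polytope, chosen as in
Section~\ref{faces}. We can assume that $x(o)=y(o)=0$ and $x(v_{0})=1$. Each
inequality in {\bf O1}--{\bf O4} compares two points in the same part of one of
our chains. So Lemma~\ref{force} implies that all these inequalities hold, with
$n'$ in place of $n$. It also implies that all the points $u_{k}$ and $v_{k}$
have positive $x$- and $y$-coordinates.

First we consider the staircases. Write $\sigma(p)=y(p)/x(p)$, and let
$\lambda=\sigma(u_{0})/\sigma(v_{0})$. Applying Lemma~\ref{force} to the chords
$ov_{0}$ and $ou_{0}$, we see that $\sigma(v_{k})\geq\sigma(v_{0})$ and$\sigma(u_{k})\leq\sigma(u_{0})$ for $k\leq 0$. Applying it to the chords
$ov_{k}$ and $ou_{k}$, we see that the reverse inequalities hold for $k\geq 0$.
If $k<0$, then {\bf O1} gives
\[
\sigma(v_{0})x(v_{k+1})\leq y(v_{k+1})<y(u_{k})\leq\sigma(u_{0})x(u_{k})
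<\sigma(u_{0})x(v_{k}),
\]
so $x(v_{k+1})<\lambda x(v_{k})$. In particular $\lambda>1$, since
$x(v_{-1})<x(v_{0})$. If $k\geq 0$, then {\bf O2} gives the same inequalities
in reverse, so $x(v_{k+1})>\lambda x(v_{k})$. Therefore
\begin{equation}
\label{steps}
x(v_{-m})>\lambda^{-m}\quad\text{and}\quad x(v_{n'})>\lambda^{n'}.
\end{equation}

Next we consider $g_{1},\ldots,g_{6}$. The points $g_{2}$ and $g_{4}$ are
consecutive in the $y$-chain, so Lemma~\ref{sliver} shows that $g_{3}$ is to
the left of the line $g_{2}g_{4}$. This line has positive slope, so $g_{3}$ is
above it. The $x$-chord $g_{3}g_{6}$ shows that $g_{4}$ is above the line
$g_{3}g_{6}$. As $x(g_{2})<x(g_{3})<x(g_{4})<x(g_{6})$, we deduce that
\[
\operatorname{slope}(g_{2}g_{4})>\operatorname{slope}(g_{3}g_{4})
>\operatorname{slope}(g_{4}g_{6}).
\]
Thus $g_{4}$ is above the line $g_{2}g_{6}$, and therefore to the left of it,
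since this line also has positive slope. The $y$-chord $g_{1}g_{6}$ shows that
$g_{5}$ is to the right of the line $g_{1}g_{6}$.

Let the lines $g_{1}g_{6}$ and $g_{2}g_{6}$ be $x=E_{1}(y)$ and $x=E_{2}(y)$.
Both functions are increasing. The affine function $E_{2}-E_{1}$ vanishes at
$y(g_{6})$. At $y(g_{2})$ it is less than the positive number
$x(g_{2})-x(g_{1})$, because $y(g_{2})>y(g_{1})$. Hence it is also less than
this number at the intermediate value $y(g_{5})$. Since $y(g_{4})<y(g_{5})$, it
follows that
\begin{equation}
\label{compare}
x(g_{4})-x(g_{5})<E_{2}(y(g_{5}))-E_{1}(y(g_{5}))<x(g_{2})-x(g_{1}).
\end{equation}

Now we combine \eqref{steps} and \eqref{compare} with {\bf O3}, and obtain
\begin{multline*}
\lambda^{n'}-1<x(v_{n'})-x(v_{0})<x(g_{4})-x(g_{5})\\
<x(g_{2})-x(g_{1})<x(v_{0})-x(v_{-m})<1-\lambda^{-m}.
\end{multline*}
As $n'\geq m$ and $\lambda>1$, this implies that $\lambda^{m}+\lambda^{-m}<2$,
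which is impossible.
\end{proof}

\section{Proof of the main theorem}

We can now prove a slightly stronger form of Theorem~\ref{main}.

\begin{theorem}
\label{main2}
Let $d\geq 4$ and $q$ be positive integers. There are two simplicial
$(d-1)$-spheres, one polytopal and the other not, that satisfy the same CMSO
sentences of rank at most $q$.
\end{theorem}

\begin{proof}
If $d>4$, let $T$ be the boundary of a $(d-4)$-simplex on a new set of
vertices, and for any complex $K$, let $K^{+}$ be the join of $K$ and $T$. If
$d=4$, let $K^{+}=K$. When $K$ is a simplicial $3$-sphere, $K^{+}$ is a
simplicial $(d-1)$-sphere, and it is polytopal if and only if $K$ is. For
$d>4$, this is because the join of two polytopal spheres bounds the free sum of
the polytopes, while $K$ is the link in $K^{+}$ of a facet of $T$, and links in
polytopal spheres are polytopal.

There is an infinite set of integers $n$ that all have the same interface,
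$(A,B,D)$. As there are only finitely many $q$-types over $B^{+}$, there is an
infinite subset on which the complexes $L_{n}^{+}$ all have the same $q$-type
over $B^{+}$. Choose $n$ in this subset, and then choose $n'$ in the subset so
that $n'\geq m(n)$. Note that
\[
L_{n}^{+}\cap R_{n'}^{+}=L_{n'}^{+}\cap R_{n'}^{+}=B^{+}.
\]
Lemma~\ref{types} implies that
\[
L_{n'}^{+}\cup R_{n'}^{+}=S_{n'}^{+}
\quad\text{and}\quad
L_{n}^{+}\cup R_{n'}^{+}=(L_{n}\cup R_{n'})^{+}
\]
satisfy the same sentences of rank at most $q$. The first is a polytopal sphere
by Proposition~\ref{polytope}. The second is a sphere by
Proposition~\ref{sphere}, and is not polytopal by
Proposition~\ref{nonpolytopal}.
\end{proof}

Any finite set of sentences has bounded rank, so Theorem~\ref{main} follows,
and with it Corollary~\ref{general}. To deduce Corollary~\ref{local}, take one
sentence for each isomorphism class of complexes on at most $k$ vertices,
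asserting that it appears as an induced subcomplex. Then apply
Theorem~\ref{main2} with $q$ bounding the ranks of these sentences.

\begin{remark}
The only property of CMSO that we have used is that it has finitely many types
for which Lemma~\ref{types} holds. Thus the proof shows that polytopality of
simplicial $3$-spheres cannot be decided by passing a bounded amount of
information across separations with fourteen vertices.
\end{remark}

\begin{remark}
One might hope to extend Theorem~\ref{main} to full second-order logic, in
which we can quantify over relations. This would require a breakthrough in
complexity theory. Polytopality can be decided in polynomial space
\cite{Can88}, and second-order logic defines every property of finite
structures in the polynomial hierarchy \cite{Sto76}. So such an extension would
separate the polynomial hierarchy from PSPACE.
\end{remark}

Our spheres have small separating sets of vertices, and the proof depends on
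this. A simplicial $3$-sphere is \emph{neighborly} if every two of its vertices
are adjacent. Such a sphere has no separating set at all, so our method says
nothing about the following strengthening of Theorem~\ref{main}.

\begin{conjecture}
No finite set of sentences in CMSO characterizes the polytopal spheres among
the neighborly simplicial $3$-spheres.
\end{conjecture}

\end{document}
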